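# Optimal approximation of conditional densities by smooth mixtures of regressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many components a mixture of normal regressions with linear logit mixing probabilities needs to approximate a conditional density in the Kullback–Leibler distance. Approximation is possible if and only if the response has a finite second moment and the positive part of the log density is integrable. Under the conditions of Norets (2010), with a $d$-dimensional response, $k$ covariates and $q$ moments, the optimal error of $m$ components is $m^{-1/\kappa}$ with $\kappa=k+\max\{d+(d-1)/q,\,3d/q\}$, apart from an exactly determined logarithm at one value of $q$. The earlier bound required $\kappa>k+2d+d/(q-2)$. The optimal exponent is also found for every order of smoothness. The lower bounds place no restrictions on the parameters. They show that linear logit indices force the components to share one resolution in the covariates.

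## 1. Introduction

This paper studies the accuracy of smooth mixtures of normal regressions, also known as mixtures of experts [Jacobs et al. (1991)], as models for conditional densities. Accuracy is measured by the Kullback–Leibler (KL) distance, which governs the bias of likelihood-based and Bayesian estimators. I obtain upper bounds on the number of components and show that they cannot be improved.

Let $F$ be a distribution of $z=(y,x)\in R^d\times X$, where $X=[0,1]^k$, $k\ge1$, and put $D=d+k$. The marginal distribution $F_X$ is arbitrary, and $f(z)=f(y|x)$ is the conditional Lebesgue density. For a model $p$, let
$$d_{KL}(F,p)=\int\log\frac{f(y|x)}{p(y|x)}\,dF .$$
The class $\mathcal R_m$ consists of the models
$$p(y|x)=\sum_{j}\alpha_j(x)\phi_j(y-W_jx),\qquad \alpha_j(x)=\frac{e^{\ell_j(x)}}{Z(x)},\qquad Z=\sum_j e^{\ell_j},\tag{1.1}$$
with at most $m$ terms. Here the $\ell_j$ are affine functions, the $W_j$ are matrices and the $\phi_j$ are arbitrary normal densities. In the subclass $\mathcal S_m$, $W_j=0$ and $\phi_j=\phi(\cdot,\mu_j,\sigma_j)$ has mean $\mu_j$ and covariance $\sigma_j^2I$. Let $m_{\mathcal R}(F,\varepsilon)\le m_{\mathcal S}(F,\varepsilon)$ be the smallest values of $m$ for which these classes contain a model with $d_{KL}(F,p)\le\varepsilon$.

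Jiang and Tanner (1999) obtained approximation rates for targets in a one-parameter exponential family. Norets (2010, Proposition 4.1 and Corollary 4.1) treated nonparametric targets. His rate assumes that $f$ is positive and continuously differentiable and that, for some $q>2$ and $r>0$,
$$\int\Big[|y|^q+(1+|y_1|^{q-2})\sup_{|z'-z|\le r}|\nabla\log f(z')|\Big]dF<\infty .\tag{1.2}$$
It states that the error of $\mathcal S_m$ is $O(m^{-1/\kappa'})$ for every $\kappa'>k+2d+d/(q-2)$. Norets and Pati (2017) obtained $m^{-2\beta/D}$, up to logarithms, for $\beta$-smooth densities with exponential tails. I am not aware of matching lower bounds in either setting.

Section 2 characterizes the approximable densities. Section 3 gives upper bounds for all orders of smoothness under moment conditions. Section 4 gives the matching lower bounds and, in particular, the exact rate under (1.2). Section 5 treats other mixing probabilities, Section 6 compares the results with earlier work and Section 7 concludes. Proofs are in the Appendix.

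Throughout, $|\cdot|$ is the maximum norm, $\lambda$ is the Lebesgue measure, and $3A$ is the box with the same center as a box $A$ and three times its sides. Positive constants $c,C$ may change from line to line. The symbol $\asymp$ denotes equality up to such constants.

## 2. Approximable densities

**Proposition 2.1.** *The following are equivalent:*

1. *$d_{KL}(F,p)<\infty$ for some $p\in\bigcup_m\mathcal R_m$;*
2. *$\int(|y|^2+\log_+f)\,dF<\infty$;*
3. *$m_{\mathcal S}(F,\varepsilon)<\infty$ for every $\varepsilon>0$.*

Thus the conditions on continuity, local infima and the shape of the support in Propositions 2.1 and 4.1 of Norets (2010) can be replaced by integrability of $\log_+f$ when $X$ is a cube. Without covariates, Nguyen (2026) proved that the second moment is necessary, and that it is sufficient for several classes. One of these consists of the continuous positive densities with integrable $\log_+f$. The necessity of the second moment is proved here by his argument. Denseness in Lebesgue norms is studied by Nguyen et al. (2021).

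## 3. Approximation error bounds

Fix $\beta>0$ and $r\in(0,1/4]$, and let $\underline\beta$ be the largest integer below $\beta$. Let $U(z)$ be the set of points of $R^d\times X$ at distance less than $r$ from $z$. Write $\partial^i$ for any partial derivative of order $i$. The *roughness* $G(z)$ is the infimum of the numbers $\Gamma\ge1$ such that
$$|\partial^i\log f(z')|\le\Gamma^i\ \ (1\le i\le\underline\beta),\qquad |\partial^{\underline\beta}\log f(z')-\partial^{\underline\beta}\log f(z'')|\le\Gamma^\beta|z'-z''|^{\beta-\underline\beta}\tag{3.1}$$
whenever $z',z''\in U(z)$ and $|z'-z''|\le1/\Gamma$. For $\beta=1$, it is the larger of one and the Lipschitz constant of $\log f$ on $U(z)$.

Fix also $s\ge1$, $q\ge2$, $0\le a<q$ and $d_1\in\{1,\dots,d\}$, and put
$$w(y)=\big(1+|(y_1,\dots,y_{d_1})|\big)^a .$$

**Assumption 3.1.** The density $f$ is positive and $\underline\beta$ times continuously differentiable, and $\int(|y|^q+G^sw)\,dF\le L$.

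Let $\mathcal F(L)$ be the class of such $F$. Condition (1.2) is the case $\beta=s=d_1=1$, $a=q-2$. Define
$$s_*=\min\{s,2\beta\},\qquad \gamma=d-\min\{d_1,ad/s\},$$
$$\kappa_0=\frac{D}{2\beta},\qquad \kappa_1=\frac k{s_*}+\frac ds+\frac\gamma q,\qquad \kappa=\max\{\kappa_0,\kappa_1\}.$$
Let $\chi=0$ if $\kappa_1<\kappa_0$. Otherwise let $\chi=1\{ad=sd_1\}+1\{s>2\beta,\ \kappa_1=\kappa_0\}$. So $\chi$ vanishes except in borderline cases.

**Proposition 3.1.** *For all sufficiently small $\varepsilon$,*
$$\sup_{F\in\mathcal F(L)}m_{\mathcal S}(F,\varepsilon)\le C\varepsilon^{-\kappa}\log^\chi(1/\varepsilon).$$

The construction divides $X$ into cubes of side about $\varepsilon^{1/s_*}$. The response space receives a mesh $h(y)$ that becomes coarser in the tails.

Where $Gh$ is small, $f$ is approximated by a sum of positive layers at scales $h,2h,4h,\dots$. Fine layers have small amplitude and need only low relative accuracy. Coarse layers need high accuracy but have few pieces. The costs form a geometric series, which is why the usual logarithms do not appear. The remaining region has probability $O(\varepsilon)$, and there it suffices to keep the model from falling far below $f$.

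**Example 3.1.** Suppose that $G$ is bounded and $y$ has a moment of order $q>2\beta$. Take $s=2\beta$, $d_1=d$ and $2\beta<a<q$. Then $\gamma=\chi=0$, and the error is $O(m^{-2\beta/D})$ for every covariate distribution.

## 4. Lower bounds for linear indices in logit

**Proposition 4.1.** *If $s\le2\beta$ and $L$ is large enough, then, as $\varepsilon\to0$,*
$$\sup_{F\in\mathcal F(L)}m_{\mathcal R}(F,\varepsilon)\asymp\sup_{F\in\mathcal F(L)}m_{\mathcal S}(F,\varepsilon)\asymp\varepsilon^{-\kappa}\log^\chi(1/\varepsilon).$$

The least favorable $F$ here, including its covariate distribution, depends on $\varepsilon$. The next result covers every $s\ge1$ and uses one fixed distribution.

**Proposition 4.2.** *For all parameter values in Section 3, there is an $F$ with uniform $F_X$ that satisfies Assumption 3.1 for some $L$ and has*
$$\limsup_{\varepsilon\to0}\frac{\log m_{\mathcal R}(F,\varepsilon)}{\log(1/\varepsilon)}=\kappa .$$

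Substituting $\beta=s=d_1=1$ and $a=q-2$ gives the following.

**Corollary 4.1.** *Under (1.2), the error of $\mathcal S_m$ is $O(m^{-1/\kappa})$, where*
$$\kappa=k+\max\Big\{d+\frac{d-1}q,\ \frac{3d}q\Big\},$$
*and $m$ is replaced by $m/\log m$ if $q=2+1/d$. This is the exact worst-case order for both $\mathcal S_m$ and $\mathcal R_m$ when $r\le1/4$ and the integral in (1.2) is bounded by a large constant. No smaller $\kappa$ is valid under (1.2), even with constants that depend on $F$.*

For example, with $d=k=1$ and $q=4$, the earlier rate is slightly slower than $m^{-2/7}$, while the optimal rate is $m^{-1/2}$.

The lower bounds rest on one identity. Let $\pi_j=\int_X\alpha_j\,dx$, and let $\tilde\alpha_j=\alpha_j1_X/\pi_j$, which is a log-concave density. Define
$$\omega(x)=\int_{\{v:\,x\pm v\in X\}}\frac{Z(x)}{\sqrt{Z(x+v)Z(x-v)}}\,dv .$$
Because $\ell_j$ is affine, for every $j$,
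$$\tilde\alpha_j(x)\,\omega(x)=\int\sqrt{\tilde\alpha_j(x+v)\,\tilde\alpha_j(x-v)}\,dv\le1 .\tag{4.1}$$
The integral is also bounded away from zero on most of the mass of $\tilde\alpha_j$ (Lemma A.4). Hence every component for which $x$ is a typical point occupies a covariate volume of order $\omega(x)$.

Now suppose that an event of probability $\varepsilon$ depends sharply on $x$. Fitting it makes $\omega$ small. Every other feature of $f$ must then be rebuilt about $1/\omega$ times, even a feature that does not depend on $x$. The costs of the worst covariate dependence and of the worst tails therefore multiply.

## 5. Other models for mixing probabilities

Let $m_0(F,\varepsilon)$ be the analog of $m_{\mathcal S}(F,\varepsilon)$ when the mixing probabilities are arbitrary measurable functions of $x$, as in the infeasible model of Norets (2010, Section 2).

**Corollary 5.1.** *Under Assumption 3.1,*
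$$\limsup_{\varepsilon\to0}\frac{\log m_0(F,\varepsilon)}{\log(1/\varepsilon)}\le\kappa-\frac k{s_*},$$
*with equality for some $F$.*

Thus linear indices raise the worst-case exponent by exactly $k/s_*$. Norets (2010, Section 4) left open whether linear probit indices can replace linear logit indices. For his classes they can.

**Corollary 5.2.** *Proposition 2.1, and Proposition 3.1 for $\beta\le1$, remain true for $\alpha_j(x)=\Pr\{\ell_j(x)+e_j\ge\ell_i(x)+e_i\text{ for all }i\}$ with independent standard normal $e_i$.*

## 6. Comparison with Norets and Pati (2017)

The closest upper bound that I know is in the proof of Theorem 3.1 of Norets and Pati (2017). It builds on Kruijer, Rousseau and van der Vaart (2010) and Shen, Tokdar and Ghosal (2013). It uses $\varepsilon^{-D/(2\beta)}$ components, times a power of $\log(1/\varepsilon)$. It assumes exponential tails, a bounded covariate density, and integrability of relative derivatives comparable to $s>2\beta$. Their local smoothness condition concerns $f$ rather than $\log f$, so their class and mine are not nested.

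Proposition 3.1 allows polynomial tails, any covariate distribution and every $s\ge1$, including the case (1.2). It attains their exponent without a logarithm when $\kappa_1<\kappa_0$, and also in Example 3.1. Proposition 4.2 shows that their exponent is unattainable when $\kappa_1>\kappa_0$.

Several scales are also used to handle tails by Naulet and Rousseau (2016). Their mixtures approximate regression functions and have signed weights, whereas the layers here must be positive.

## 7. Discussion

The results have two implications for model choice. First, linear means and unrestricted covariance matrices do not improve the worst-case exponent over constant means and spherical covariances. Second, flexible mixing probabilities do reduce the number of components, by the amount given in Corollary 5.1.

Some questions remain. For $s>2\beta$, I determine the exponent but not the exact order. Also, the logit coefficients in the construction are not bounded, so estimation rates would require a separate argument.

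## Appendix

Put $\Psi(f,g)=f\log(f/g)-f+g$. In the proofs of the upper bounds, $\iint$ denotes integration against $dy\,F_X(dx)$. A *grid* is a partition of $X$ into equal cubes, closed below and open above except on the boundary of $X$. The lemmas are stated and proved at the end.

### Proof of Proposition 2.1

Clearly 3 implies 1. Assume 1. Since $X$ is bounded, $p\le Ce^{-2c|y|^2}$. The negative part of $\log(f/p)$ is always integrable, so its positive part is integrable, and so is $\log_+f$. Jensen's inequality gives
$$c\int|y|^2dF\le d_{KL}(F,p)+\log\iint e^{c|y|^2}p<\infty .$$

Assume 2. Approximate $f$ in $L^1(\lambda\times F_X)$ by nonnegative continuous functions with compact support. Make these constant in $x$ on the cells $B$ of a grid, convolve them in $y$ with a narrow normal density, and take Riemann sums. This gives finite nonnegative combinations $g_n$ of functions $1_B(x)\phi(y,\mu,\sigma)$ with $\iint|g_n-f|\to0$.

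Let $\phi_0=\phi(\cdot,0,1)$ and $0<\delta<1$. Then $\log_+[f/(g_n+\delta\phi_0)]$ tends to zero in $F$-measure. It is dominated by the integrable function $\log_+f-\log(\delta\phi_0)$. Therefore $\limsup_n\iint\Psi(f,g_n+\delta\phi_0)\le\delta$, and Lemma A.1 gives 3. ∎

### Proof of Proposition 3.1

*Step 1: the mesh.* Let $R=\varepsilon^{-1/q}$. Put
$$h(y)=(\varepsilon w(y))^{1/s}\big(\varepsilon(1+|y|)^q\big)^{1/s_*-1/s}\quad\text{for }|y|\le R,$$
and $h(y)=h(Ry/|y|)$ otherwise. Then $\varepsilon^{1/s_*}\le h\le C\varepsilon^c$, because $a<q$. The function $h$ is nondecreasing along rays and changes by a bounded factor over bounded distances. With $N=\int_{|y|\le R}h^{-d}dy$, monotonicity gives
$$\int_{|y|\le tR}h^{-d}dy\le t^dN,\qquad t\ge1.\tag{A.1}$$

For $t\ge2$, $\int_{|y|\le t}w^{-d/s}dy\asymp t^\gamma(\log t)^{1\{ad=sd_1\}}$. For $s\le2\beta$ this yields
$$\varepsilon^{-k/s_*}N\asymp\varepsilon^{-\kappa}\log^\chi(1/\varepsilon).\tag{A.2}$$
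For $s>2\beta$, summation over dyadic shells gives
$$N\le C\varepsilon^{-d/(2\beta)}\sum_{1\le2^i\le2R}2^{iq(\kappa_1-\kappa_0)}(i+1)^{1\{ad=sd_1\}},$$
so the upper bound in (A.2) still holds.

Let $\Upsilon(t)=t^{2\beta}$ for $t\le1$ and $\Upsilon(t)=t$ for $t>1$. We have $\Upsilon(t)\le t^s+t^{s_*}$. Also $(Gh)^s\le C\varepsilon G^sw$, and
$$(Gh)^{s_*}\le\varepsilon(G^sw)^{s_*/s}(1+|y|)^{q(1-s_*/s)}\le\varepsilon[G^sw+(1+|y|)^q].$$
Consequently
$$\int\Upsilon(Gh)\,dF\le C\varepsilon.\tag{A.3}$$

Take the grid with side $h_x=1/\lceil\varepsilon^{-1/s_*}\rceil$. On a cell $B$ with lower corner $x_B$, put $u=(x-x_B)/h_x$. Call a positive multiple of $Z_0(u)^{-1}e^{b'u}\phi(y,\mu,\sigma)$ an *atom*, where $Z_0\asymp1$ is defined in Lemma A.2. By Lemma A.1 and (A.2), it suffices to find $g$ that is a sum of at most $CN$ atoms on each cell and has $\iint\Psi(f,g)\le C\varepsilon$.

*Step 2: regular blocks.* Fix an even $J\ge4D(2\beta+1)$. Choose a smooth $\psi\ge0$, supported in $[-1,1]^d$, with $\sum_{i\in\mathbb Z^d}\psi^J(y-i)=1$. Let $r_0=r/7$. For $y_Q\in r_0\mathbb Z^d$, put
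$$Q=\{|y-y_Q|\le3r_0\},\qquad \psi_Q(y)=\psi((y-y_Q)/r_0),\qquad h_Q=h(y_Q).$$
The block $Q\times B$ lies in $U(z)$ for each of its points $z$. So (3.1) holds on it with $\Gamma=\inf_{Q\times B}G$, and on the block
$$|\log f(z')-\log f(z'')|\le C(1+\Gamma|z'-z''|).\tag{A.4}$$

Call the block *regular* if $|y_Q|\le R$ and $\Gamma h_Q\le c_2$, where $c_2$ is a small constant. I claim that there is then a sum $g_{QB}$ of at most $Ch_Q^{-d}$ atoms such that, for $x\in B$,
$$|g_{QB}-\psi_Q^Jf|\le C(\Gamma h_Q)^\beta f\ \text{ on }Q,\qquad \int_{y\notin Q}g_{QB}\,dy\le Ch_Q^{2\beta}F(Q|x),\tag{A.5}$$
with constants that do not depend on $c_2$.

Choose $C_1$ large and then $c_1\le r_0$ small, and require $c_2\le c_1$. Put $\sigma_l=2^lh_Q$ for $0\le l\le l_0$, where $l_0$ is the largest integer with $\Gamma\sigma_{l_0}\le c_1$. Let $\eta_l=C_1(\Gamma\sigma_l)^\beta$. We may assume $\eta_l\le1/2$, and $\eta_{l_0}$ is bounded away from zero.

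Let $\psi_{li}(y)=\psi(y/\sigma_l-i)$. Use only those $i$ for which $\psi_Q\psi_{li}\not\equiv0$, so that $|\sigma_li-y_Q|\le2r_0$. Let $\bar f_{li}$ and $T_{li}$ be the value and the Taylor polynomial of degree $\underline\beta$ of $f$ at $(\sigma_li,x_B)$. Define
$$f_l=(1-\eta_l)\,\psi_Q^J\sum_i\psi_{li}^JT_{li}.$$
By (3.1) and Taylor's theorem, $|f_0-\psi_Q^Jf|\le C\eta_0f$. Write $f_0=f_{l_0}+\sum_{l<l_0}(f_l-f_{l+1})$, where
$$f_l-f_{l+1}=\sum_{i,i'}(\psi_Q\psi_{li}\psi_{l+1,i'})^J\big[(\eta_{l+1}-\eta_l)T_{li}+(1-\eta_{l+1})(T_{li}-T_{l+1,i'})\big].$$

Consider a nonzero term in the variables $v=y/\sigma_l-i$ and $u$, and recall that $h_x\le\sigma_l$. The coefficients of $T_{li}/\bar f_{li}-1$ are $O(\Gamma\sigma_l)$. Those of $(T_{li}-T_{l+1,i'})/\bar f_{li}$ are $O((\Gamma\sigma_l)^\beta)$, by Taylor's theorem for the derivatives of $f$. The bracket is therefore $(\eta_{l+1}-\eta_l)\bar f_{li}\Pi(v,u)$, where the coefficients of $\Pi-1$ are $O(c_1+1/C_1)$. Our choice of constants makes them small enough for Lemma A.2. The terms of $f_{l_0}$ have the same form, with multiplier $(1-\eta_{l_0})\bar f_{l_0i}\le C\eta_{l_0}\bar f_{l_0i}$.

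Apply Lemma A.2 to each term of level $l$ with $\tau_l=2^{-l/(4D)}$. The number of atoms is at most $C\sum_l\sigma_l^{-d}2^{l/2}\le Ch_Q^{-d}$. Their sum $g_{QB}$ satisfies
$$|g_{QB}-f_0|\le C\sum_l\eta_l2^{-l(2\beta+1)}\sum_i\bar f_{li}\,e^{-|y/\sigma_l-i|^2/4}.$$

For $y\in Q$, (A.4) bounds the inner sum by $Cf(y|x)$. This proves the first part of (A.5). For $y\notin Q$, we have $f_0=0$ and $|y/\sigma_l-i|\ge r_0/\sigma_l$. The integral of the inner sum over such $y$ is at most
$$C\sigma_l^{2\beta}\sum_i\sigma_l^d\bar f_{li}\le C\sigma_l^{2\beta}F(Q|x).$$
Summation over $l$ proves the second part.

*Step 3: the other blocks.* Let $I_B$ be the union of the cubes $Q$ for which $Q\times B$ is not regular, and let $I=\bigcup_BI_B\times B$. On $I$, either $|y|>R-1$ or $Gh\ge c$. So $F(I)\le C\varepsilon$ by (A.3) and the moment bound.

Define
$$g_0(y)=\phi(y,0,R)+N^{-1}\sum_{i\in\mathbb Z^d,\ |i|\le N^{1/d}}h(i)^{-d}e^{-|i|^2/R^2}\phi(y,i,1).$$
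It has at most $CN$ terms, and its integral is bounded by (A.1). Moreover,
$$g_0(y)\ge cN^{-1}h(y)^{-d}e^{-C|y|^2/R^2}.\tag{A.6}$$
For $|y|\le N^{1/d}$, this follows from a neighboring lattice term. For larger $|y|$, it follows from the first term, because then $|y|/R\ge c\varepsilon^{-c}$ and $e^{|y|^2/R^2}$ exceeds any fixed power of $1/\varepsilon$.

Subdivide the cells of the lattice $r_0\mathbb Z^d$ into cubes $A$, with centers $\mu_A$ and sides comparable to $h(\mu_A)$. Up to null sets, $I_B$ is a union of such cubes. Put
$$p_A=\lambda(A)\inf_{A\times B}f,\qquad t_B=\varepsilon+\sum_{A\subset I_B}p_A .$$
At most $N$ cubes $A\subset I_B$ have $p_A>t_B/N$. On $B$, let
$$g^*=Z_0(u)^{-1}\Big[t_Bg_0+\sum_{A\subset I_B:\ p_A>t_B/N}p_A\,\phi(y,\mu_A,\lambda(A)^{1/d})\Big].$$
Since $t_B\le\varepsilon+F(I_B|x)$ for $x\in B$, we have $\iint g^*\le C\varepsilon$.

As in (A.4), $\log(f/\inf_{A\times B}f)\le C(1+Gh)$ on $A\times B$. Use the cube's own term if $p_A>t_B/N$, and (A.6) otherwise. In both cases,
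$$\log(f/g^*)\le C(1+Gh+|y|^2/R^2)\quad\text{on }I.\tag{A.7}$$

*Step 4: the total error.* On $B$, let $g=g^*+\sum_Qg_{QB}$, where the sum is over regular blocks. It has at most $CN$ atoms. Split it as $g=g'+g''$ with $g'=\sum_Q1_Qg_{QB}$. By (A.5), (A.3) and $G\ge1$, we have $g'\le Cf$ and $\iint g''\le C\varepsilon$.

Off $I$, every cube $Q$ that contains $y$ gives a regular block. So $|g'/f-1|\le C\min\{c_2,Gh\}^\beta$, which is at most $1/2$ for small $c_2$. Hence
$$\Psi(f,g)\le\Psi(f,g')+g''\le C\Upsilon(Gh)f+g''.$$
On $I$, (A.7) and $q\ge2$ give
$$\Psi(f,g)\le C\big(1+\Upsilon(Gh)+|y|^q/R^q\big)f+g''.$$
Integration yields $\iint\Psi(f,g)\le C\varepsilon$. ∎

### Proof of Proposition 4.1

For a model (1.1), let $P$ be the measure $p(y|x)\,dy\,dx$ on $R^d\times X$, and let $P_j$ be its $j$th term. Each $P_j$ has mass $\pi_j$ and a density that is log-concave in $(y,x)$. Steps 1 and 2 allow any $s\ge1$ and are used again in the next proof.

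*Step 1: a density that is hard to approximate.* Let $K(y)=\prod_i\pi^{-1}\operatorname{sech}y_i$ and $K_\sigma(y)=\sigma^{-d}K(y/\sigma)$. Put
$$R=\varepsilon^{-1/q},\qquad h_0=(\varepsilon w)^{1/s},\qquad N_0=\int_{|y|\le R}h_0^{-d}dy .$$
Let $\rho$ be either $1$ or $\log^2(1/\varepsilon)$.

Choose cubes $A_1,\dots,A_n$ in $\{\rho+1\le|y|\le R\}$ and $A_+,A_-$ in $\{\rho\le|y|\le\rho+1\}$. Their triples should be disjoint and their sides comparable to $h_0$ at their centers. By packing each unit cube separately, we can take $n$ comparable to the integral of $h_0^{-d}$ over the first region. Then $n\ge c\rho^{-C}N_0$. Put $n_x=\lceil(\varepsilon\rho^a)^{-1/s}\rceil$.

Take $\theta$ and $\bar\theta$ from Lemma A.6, and let $\delta=\bar\theta/17$ and $\delta'=\delta/8$. For each cube $A$, let $K_A$ be $K_\sigma$ translated to its center. Here $\sigma$ is a fixed small multiple of the side, chosen so that $\int_AK_A\ge1-\delta'$. With $\vartheta(x)=\delta'+\theta(n_xx)$, define
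$$f^\circ(y|x)=\frac{1-\varepsilon}2\Big[\frac1n\sum_{i=1}^nK_{A_i}+\vartheta K_{A_+}+(1-\vartheta)K_{A_-}\Big]+\varepsilon K_R ,$$
and let $F^\circ=f^\circ\,dy\,dx$.

Suppose that $p\in\mathcal R_m$ and, for some $M>0$,
$$|P(S)/M-F^\circ(S)|\le\delta'\quad\text{for all }S\subset\{\rho-1\le|y|\le R+1\}\times X.\tag{A.8}$$
Condition each $K_A$ on $A$, replace $\vartheta$ by $\theta(n_xx)$, remove the $K_R$ term and renormalize. This changes the probability of any set by at most $2\delta'+\varepsilon\le3\delta'$. So Lemmas A.5 and A.6 apply with mass $M/2$. They give
$$m\ge cn\,n_x^k,\qquad\text{and}\qquad m\ge cn/\omega_0\ \text{ whenever }\lambda\{\omega\le\omega_0\}\ge1/2.\tag{A.9}$$

*Step 2: roughness.* Call a positive function $g$ *$\Gamma$-smooth at $z$* if the Hölder norm of order $\beta$ of $v\mapsto g(z+v/\Gamma)$ on $|v|\le1$ is at most $Cg(z)$. This property is preserved by sums and by increasing $\Gamma$. If $f$ has it throughout $U(z)$, the chain rule gives $G(z)\le C\Gamma$.

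Since $|\partial^iK|\le C_iK$, the functions $K$ and $K_R$ are $1$-smooth. Each term of $f^\circ$ that involves a $K_A$ is $1/h_0$-smooth, with $h_0$ evaluated at the center of $A$.

Distant terms can be ignored. Consider $K_\sigma(y-y_0)$, with $|y_0|\le R$ and $\varepsilon^C\le\sigma\le\log^{-2}(1/\varepsilon)$, multiplied by a function of $x$ with Hölder norm at most $\varepsilon^{-C}$. If $t=|y-y_0|\ge2$, its Hölder norm on the unit neighborhood of $(y,x)$ is at most
$$\varepsilon^{-C}e^{-t/(2\sigma)}\le\varepsilon^5K_R(y)\tag{A.10}$$
for small $\varepsilon$, because $K_R(y)\ge cR^{-d}e^{-dt}$.

So the roughness of $f^\circ$ is at most $C/h_0(y)$ within distance 3 of a center, and at most $C$ elsewhere. In particular, $G^sw\le C(\varepsilon^{-1}+w)$.

*Step 3: conclusion.* Take $\rho=1$. Let $F_X$ put mass $1-\varepsilon$ at the origin and spread mass $\varepsilon$ uniformly over $[3/4,1]^k$. Choose a smooth $\zeta:X\to[0,1]$ that equals zero on $[0,1/4]^k$ and one on $[1/2,1]^k$. Put
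$$f(y|x)=(1-\zeta(x))K(y)+\zeta(x)f^\circ(y\,|\,4x-3\cdot\mathbf 1).$$
By Step 2, $r\le1/4$ and $\int|y|^qf^\circ dy\le C/\varepsilon$, this $F$ belongs to $\mathcal F(L_0)$ for a constant $L_0$.

Suppose $d_{KL}(F,p)\le\delta'^2\varepsilon$. The class $\mathcal R_m$ is invariant under affine changes of $x$. After rescaling $[3/4,1]^k$ to $X$, Pinsker's inequality gives (A.8) with $M=1$. Therefore $m\ge cN_0\varepsilon^{-k/s}$. For $s\le2\beta$ we have $N_0=N$, so (A.2) and Proposition 3.1 finish the proof. ∎

### Proof of Proposition 4.2

By Proposition 3.1, it suffices to give one example with upper limit at least $\kappa_1$ and one with upper limit at least $\kappa_0$.

*The exponent $\kappa_1$.* Let $0<\iota<\min\{1,\beta\}$, $\rho=\log^2(1/\varepsilon)$ and $\bar h=\varepsilon^{1/(2\beta)}$. For $i\le k$, put $y^i=(\rho/3+11i,0,\dots,0)$. Define
$$f_{\varepsilon,\iota}=\varepsilon^{1+\iota}f^\circ+\varepsilon^\iota\sum_{i=1}^k\sum_\pm\big(1\pm\sqrt\varepsilon\sin(x_i/\bar h)\big)K_{1/\rho}(y\mp y^i).$$
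Its integral over $y$ does not depend on $x$. Since $\sqrt\varepsilon=\bar h^\beta$, the terms of the double sum are $\rho$-smooth, and (A.10) applies to them. Their mass farther than $1/2$ from their centers is smaller than any power of $\varepsilon$.

Take $\iota_\nu\to0$, and let $f=c_*K+\sum_\nu f_{\varepsilon_\nu,\iota_\nu}$, where $c_*$ is the normalizing constant. Choose the $\varepsilon_\nu$ successively so small that the following hold:

- $\rho_\nu>8R_{\nu-1}$ and $\rho_\nu^{s+q}\varepsilon_\nu^{\iota_\nu}\le c2^{-\nu}$, which ensures $c_*\ge1/2$.
- $K$ and the earlier terms have mass at most $\varepsilon_\nu^3$ in $\{|y|\ge\rho_\nu/4\}$. This is possible because their tails are exponential.
- The later terms have total mass at most $\varepsilon_\nu^3$.
- The estimates below, which require $\varepsilon$ to be small given $\iota$, hold at $(\varepsilon_\nu,\iota_\nu)$.

The series converges locally with all its derivatives. By Step 2 above, $G\le C$ outside two regions for each $\nu$. Dropping the index, the region $\{\rho-3\le|y|\le R+3\}$ has mass at most $C\varepsilon^{1+\iota}$, and $G^sw\le C/\varepsilon$ on it. The region $\{\rho/4\le|y|\le2\rho/3\}$ has mass at most $C\varepsilon^\iota$, and $G^sw\le C\rho^{s+q}$ on it. Also $\int|y|^qf_{\varepsilon,\iota}\,dy\le C\rho^q\varepsilon^\iota$. These contributions are summable, so Assumption 3.1 holds with uniform $F_X$.

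Fix $\nu$, and suppose that $p\in\mathcal R_m$ has $d_{KL}(F,p)\le\varepsilon^{1+(3+1/\beta)\iota}$. The Hellinger bound $|\sqrt{P(S)}-\sqrt{F(S)}|\le\sqrt{d_{KL}(F,p)}$ gives (A.8) with $M=\varepsilon^{1+\iota}$. Pinsker's inequality gives the hypothesis of Lemma A.7 with $M=\varepsilon^\iota$, $\eta=\sqrt\varepsilon$ and $h=\bar h$. The two parts of (A.9) now imply
$$m\ge c\rho^{-C}N_0\max\{\varepsilon^{-k/s},\bar h^{-(1-\iota)k}\}\ge c\rho^{-C}\varepsilon^{-\kappa_1+\iota k/s_*}.$$
Let $\nu\to\infty$.

*The exponent $\kappa_0$.* With $\varphi$ as in Lemma A.8, put
$$f=K(y)+\sum_\nu\eta_\nu\sum_{l\in\{0,\dots,n_\nu-1\}^D}\xi_{\nu l}\,\varphi(n_\nu z-l),\qquad \eta_\nu=c2^{-\nu}n_\nu^{-\beta}.$$
For small $c$, this is a positive conditional density with bounded $G$ and exponential tails. Choose the signs successively by Lemma A.8, with $f_0$ equal to the preceding partial sum. Let $n_\nu$ grow so fast that $\nu=o(\log n_\nu)$ and $\sum_{\nu'>\nu}\eta_{\nu'}=o(\eta_\nu)$. Pinsker's inequality gives $m_{\mathcal R}(F,c\eta_\nu^2)\ge cn_\nu^D/\log n_\nu$ for large $\nu$. So the upper limit is at least $D/(2\beta)$. ∎

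### Proof of Corollary 5.1

Return to the proof of Proposition 3.1. The normal densities used in Step 2 and in $g_0$ come from a list of at most $CN$ densities that does not depend on $B$. This follows from the description of the means and scales in Lemma A.2.

Omit the sum over $A$ from $g^*$. Since $p_A\le1$ and $t_B\ge\varepsilon$, this adds at most $C\log(1/\varepsilon)$ to (A.7). Normalize $g$ as in Lemma A.1 and merge terms with the same normal density. The result is $m_0(F,C\varepsilon\log(1/\varepsilon))\le CN$, which gives the upper bound.

For equality, note that $\kappa-k/s_*$ is the value of $\kappa$ at $k=0$. The proof of Proposition 4.2 applies for $k=0$ once the dependence on $x$ is removed. In that case $X$ is a point, $\omega=1$, Lemma A.4 is trivial, and Lemmas A.6 and A.7 are not needed. Use the resulting density $f(y)$ at every $x$. If the average KL distance is at most $\varepsilon$, then at some $x$ an ordinary normal mixture with $m$ terms is within $\varepsilon$ of $f$. ∎

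### Proof of Corollary 5.2

In Proposition 2.1, the approximants are constant in $x$ on grid cells. The same can be arranged in Proposition 3.1 for $\beta\le1$. The polynomials $\Pi$ are then constants, so Lemma A.2 can be used without the variables $u,b$ and with $Z_0=1$.

Any positive probability vector $(p_j)$ is a vector of probit probabilities [compare Hotz and Miller (1993)]. Indeed, $E\max_j(a_j+e_j)-\sum_jp_ja_j$ is coercive on $\{a_1=0\}$, and the first-order conditions at its minimum give the required intercepts. Choose such intercepts within each cell, and add the cell indices from the proof of Lemma A.1. The mixing probabilities converge pointwise to the desired ones, and the rest of that proof is unchanged. The necessity argument in Proposition 2.1 does not use the form of $\alpha_j$. ∎

### Lemmas

The first lemma uses the logit approximation of indicators from Jiang and Tanner (1999) and Norets (2010).

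**Lemma A.1.** *Suppose $\int|y|^2dF<\infty$. On each cell $B$ of a grid, let*
$$g=Z_B(x)^{-1}\sum_{j\le m_B}c_{Bj}e^{b_{Bj}'x}\phi(y,\mu_{Bj},\sigma_{Bj}),$$
*where $m_B\ge1$, $c_{Bj}>0$ and $Z_B>0$. For $m=\sum_Bm_B$,*
$$\inf_{p\in\mathcal S_m}d_{KL}(F,p)\le\iint\Psi(f,g).$$

*Proof.* Let $p_\infty=g/\int g\,dy$. Since $\log t\le t-1$, we have $d_{KL}(F,p_\infty)\le\iint\Psi(f,g)$. Let $\bar x_B$ be the center of $B$. Define $p_t\in\mathcal S_m$ by the indices
$$\log c_{Bj}+b_{Bj}'x+t\big[2\bar x_B'(x+t^{-1/2}\mathbf 1)-\bar x_B'\bar x_B\big].$$
For $x\in B$, the last term exceeds that of any other cell by an amount that tends to infinity with $t$. So $p_t\to p_\infty$ pointwise. Both are convex combinations of the same finitely many normal densities, so $|\log(p_t/p_\infty)|\le C(1+|y|^2)$ uniformly in $t$. Dominated convergence applies. ∎

The correction of the mixing density in the next proof is of the type used by Kruijer, Rousseau and van der Vaart (2010) and Shen, Tokdar and Ghosal (2013).

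**Lemma A.2.** *Let $\varrho(b)=\prod_{i\le k}\operatorname{sech}(2b_i)$ and $Z_0(u)=\int\varrho(b)e^{b'u}db$ for $u\in[0,1]^k$. There is $c_0>0$ with the following property. Let $\Pi(v,u)$ be a polynomial of degree at most $\underline\beta$ such that the coefficients of $\Pi-1$ are at most $c_0$ in absolute value. Let $\psi\ge0$ be smooth and supported in $[-1,1]^d$, let $J>D$ be even, and let $0<\tau\le1$.*

*Then there is a nonnegative combination $g$ of at most $C\tau^{-2D}$ functions $Z_0(u)^{-1}e^{b'u}\phi(v,\mu,\tau)$, with $\mu\in\tau^2\mathbb Z^d\cap[-1,1]^d$, such that*
$$|g-\psi^J\Pi|\le C\tau^Je^{-|v|^2/4}\quad\text{on }R^d\times[0,1]^k .$$
*The constant depends on $\psi$ only through bounds on its derivatives of order at most $2J$.*

*Proof.* Put $H(v,b)=\varrho(b)^{-1}\Pi(v,-\nabla_b)\varrho(b)$. Since $|\partial^i\varrho|\le C_i\varrho$, on $|v|\le1$ the function $H$ has bounded derivatives, and $H\ge1/2$ if $c_0$ is small. Integration by parts gives $\int H\varrho e^{b'u}db=Z_0(u)\Pi(v,u)$.

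With $\Delta$ the Laplacian in $v$, let
$$\varphi=\psi^JH,\qquad \varphi_t=\sum_{i<J/2}\frac{(-t\Delta/2)^i\varphi}{i!}.$$
Write $e^{t\Delta/2}$ for convolution with $\phi(\cdot,0,\sqrt t)$. Then
$$\frac{d}{dt}\,e^{t\Delta/2}\varphi_t=\frac{(-t)^{J/2-1}}{(J/2-1)!}\,e^{t\Delta/2}(\Delta/2)^{J/2}\varphi .$$
Integration over $0\le t\le\tau^2$ shows that
$$\int\!\!\int\phi(v,\mu,\tau)\,\varphi_{\tau^2}(\mu,b)\,\varrho(b)e^{b'u}\,d\mu\,db\tag{A.11}$$
differs from $Z_0\psi^J\Pi$ by at most $C\tau^Je^{-|v|^2/4}$.

Next, $|\Delta^i\varphi|\le C\psi^{J-2i}$ for $i<J/2$. So $\varphi_{\tau^2}\ge0$ where $\psi\ge C\tau$, and $\varphi_{\tau^2}\ge-C\tau^J$ everywhere.

In the variables $(\mu/\tau,b)$, the derivatives of order $J$ of the integrand in (A.11) have $L^1$ norms at most $Ce^{-|v|^2/4}$. Replace the integral by its lattice sum with step $\tau$ in these variables. By Poisson summation, the error is at most $C\tau^Je^{-|v|^2/4}\sum_{l\in\mathbb Z^D\setminus\{0\}}|l|^{-J}$.

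Finally, delete the negative terms and those with $|b|>1/\tau$. Since $\varrho(b)e^{b'u}\le Ce^{-|b|}$, this causes an error of the same order. At most $C\tau^{-2D}$ terms remain. Divide by $Z_0$. ∎

The next lemma is a variant of Borell's (1974) lemma. It uses Prékopa's (1971) inequality: a measure $\nu$ with a log-concave density satisfies $\nu(\tfrac12S+\tfrac12S')\ge\sqrt{\nu(S)\nu(S')}$.

**Lemma A.3.** *Let $\nu$ be a finite measure on $R^D$ with a log-concave density. Let $H$ be a closed box, some sides of which may be the whole line. Then either $\nu(H)\le4\nu(3H\setminus H)$ or $\nu(H)\ge\frac23\nu(R^D)$.*

*Proof.* Center $H$ at zero. Let $\nu_0=\nu(H)$, $\nu_1=\nu(3H\setminus H)$ and $o(t)=\nu(tH\setminus3H)$ for $t\ge3$. Suppose $\nu_1<\nu_0/4$. Since $\frac12H+\frac12(tH\setminus3H)\subset tH\setminus H$, we have $\sqrt{\nu_0o(t)}\le\nu_1+o(t)$. This excludes $o(t)=\nu_0/4$. The function $o$ is continuous and $o(3)=0$, so $o(t)<\nu_0/4$ for all $t$. Hence $\nu(R^D)\le3\nu_0/2$. ∎

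**Lemma A.4.** *For $0<\delta<1$, there is $\tau=\tau(\delta,k)>0$ with the following property. For every $j$, there is a set $S_j\subset X$ with $\int_{S_j}\tilde\alpha_j\ge1-\delta$ on which $\tilde\alpha_j\ge\tau\max\tilde\alpha_j$ and $\tilde\alpha_j\omega\ge\tau$.*

*Proof.* Let $\tilde\alpha_j$ attain its maximum $\bar\alpha$ at $x_0$. Define $t$ by $2^k\sqrt t=\delta/2$, and let $S$ be the convex set $\{\tilde\alpha_j\ge t\bar\alpha\}$. By log-concavity,
$$\int_{S^c}\tilde\alpha_j\le\sqrt t\int\sqrt{\bar\alpha\tilde\alpha_j}\le\sqrt t\int\tilde\alpha_j\Big(\frac{x+x_0}2\Big)dx=\frac\delta2 .$$
So $1/2\le\bar\alpha\lambda(S)\le1/t$. By John's (1948) theorem, $S$ contains an ellipsoid $x_1+E$ with $E=-E$ and $\lambda(E)\ge k^{-k}\lambda(S)$.

Put $t'=\delta t/(2k)$ and $S_j=(1-t')S+t'x_1\subset S$. Then $\int_{S\setminus S_j}\tilde\alpha_j\le\bar\alpha kt'\lambda(S)\le\delta/2$. For $x\in S_j$, we have $x\pm t'E\subset S$. So (4.1) gives $\tilde\alpha_j(x)\omega(x)\ge t(t'/k)^k/2$. ∎

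**Lemma A.5.** *Let $A_1,\dots,A_n\subset R^d$ be cubes with disjoint triples, and let $\nu_i$ be a probability measure on $A_i$. Put $F^*=Mn^{-1}\sum_i\nu_i\times\lambda$. Suppose that $p\in\mathcal R_m$ and $|P(S)-F^*(S)|\le\delta M$ for all $S\subset\bigcup_i3A_i\times X$. If $X_0=\{\omega\le\omega_0\}$ has volume at least $10\delta$, then $m\ge2\delta\,\tau(\delta,k)\,n/\omega_0$.*

*Proof.* Assign $j$ to $i$ if $P_j(A_i\times X)\ge2\pi_j/3$. Each $j$ is assigned at most once. Let $T$ be the union of the sets $A_i\times(S_j\cap X_0)$ over assigned pairs. Since $\tilde\alpha_j\ge\tau/\omega_0$ on $S_j\cap X_0$, that set has volume at most $\omega_0/\tau$. Hence
$$F^*(T)\le Mm\omega_0/(\tau n).$$

Let $T'=(\bigcup_iA_i\times X_0)\setminus T$. By Lemma A.3, the unassigned pairs contribute at most $4P(\bigcup_i(3A_i\setminus A_i)\times X)\le4\delta M$ to $P(T')$. The assigned pairs contribute at most $\delta\sum_{j\text{ assigned}}\pi_j\le\frac32\delta(1+\delta)M\le3\delta M$. So $F^*(T')\le8\delta M$, and $F^*(T)\ge2\delta M$. ∎

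**Lemma A.6.** *Fix a smooth $\mathbb Z^k$-periodic function $\theta$ with $0\le\theta\le1/2$ and $\bar\theta=\int_X\theta>0$, which vanishes on $X\setminus[1/3,2/3]^k$. Let $\nu$ be a probability measure on a cube $A\subset R^d$, and let $F^*=M\nu(dy)\theta(nx)dx$ for an integer $n\ge1$. If $\delta\le1/2$ and $|P(S)-F^*(S)|\le\delta M$ for all $S\subset3A\times X$, then*
$$\lambda\{\omega\le n^{-k}/\delta\}\ge\bar\theta-7\delta .$$

*Proof.* Let $B_l$ be the central thirds of the cells of the grid with side $1/n$, and let $E=\{\omega>n^{-k}/\delta\}$. By (4.1), $\int_{B_l\cap E}\tilde\alpha_j\le\delta$.

Assign $j$ to $l$ if $P_j(A\times B_l)\ge2\pi_j/3$. The assigned pairs contribute at most $\frac32\delta P(A\times X)\le2\delta M$ to $P(\bigcup_lA\times(B_l\cap E))$. By Lemma A.3 for the boxes $A\times B_l$, the other pairs contribute at most $4\delta M$. So $\int_E\theta(nx)dx\le7\delta$, and the claim follows from $\theta\le1$. ∎

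**Lemma A.7.** *Fix $\iota\in(0,1)$ and $C_0>0$. Let $M,\eta\in(0,1]$ satisfy $M\eta\ge h^{C_0}$. Let the cubes $\{|y-y^i|\le5\}$, $i\le k$, be disjoint, and let $\nu_i$ be a probability measure on $\{|y-y^i|\le1/2\}$. Put*
$$F^*(\cdot|x)=M\sum_i\big(1+\eta\sin(x_i/h)\big)\nu_i .$$
*Let $e(x)$ be the total variation norm of $P(\cdot|x)-F^*(\cdot|x)$ on the union of the larger cubes. If $\int_Xe\,dx\le h^\iota M\eta$ and $h$ is small enough given $\iota$ and $C_0$, then*
$$\lambda\{\omega\le4^{k+1}h^{(1-\iota)k}\}\ge1/2 .$$

*Proof.* Draw $j_0$ with probabilities $\pi_j$, and then draw $x^+,x^-$ independently from $\tilde\alpha=\tilde\alpha_{j_0}$. Each of $x^\pm$ is uniform on $X$. For $0<\varsigma<1$, log-concavity and Hölder's inequality bound the conditional density of $(1-\varsigma)x^-+\varsigma x^+$:
$$\int\tilde\alpha(x-\varsigma v)\,\tilde\alpha(x+(1-\varsigma)v)\,dv\le\tilde\alpha(x)\int\tilde\alpha(x-\varsigma v)^\varsigma\,\tilde\alpha(x+(1-\varsigma)v)^{1-\varsigma}dv\le2^k\tilde\alpha(x).$$
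So each point $x(t)=\frac{1+t}2x^++\frac{1-t}2x^-$, $|t|\le1$, has density at most $2^k$.

Use Lemma A.4 with $\delta=1/16$, and Markov's inequality. With probability at least $3/4$,
$$x^\pm\in S_{j_0}\qquad\text{and}\qquad\int_{-1}^1e(x(t))\,dt\le Ch^\iota M\eta.\tag{A.12}$$
I show that (A.12) implies $|x^+-x^-|\le2h^{1-\iota}$.

Otherwise, for some $i$, $x_i(t)/h$ is affine in $t$ with slope at least $h^{-\iota}$ in absolute value. Let $\zeta$ be a smooth probability density supported in $[-1/2,1/2]$. Let $\psi$ be smooth, with $1\{|y|\le1/2\}\le\psi\le1\{|y|\le1\}$. Consider
$$\mathcal I(P)=\int\zeta(t)\sin(x_i(t)/h)\int\psi(y-y^i)\,P(dy|x(t))\,dt .$$
Call a quantity negligible if it is $O(h^l)$ for every $l$. Repeated integration by parts shows that $\mathcal I(F^*)-M\eta/2$ is negligible. With (A.12), this gives $\mathcal I(P)\ge M\eta/4$ for small $h$.

Along the segment, write $\alpha_j=e^{a_j+b_jt}/Z(t)$. Subtract a common affine function from the indices so that $Z(\pm1)=1$. Then $\sum_je^{a_j+|b_j|}\le2$, and
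$$Z(0)=\sqrt{\tilde\alpha(x^+)\tilde\alpha(x^-)}\big/\tilde\alpha(x(0))\ge\tau .$$
Convexity of $\log Z$ gives $\tau^2\le Z\le1$ on $[-1,1]$. Hence each derivative of $Z$ and of $1/Z$ is bounded by a constant on $[-1/2,1/2]$.

Let $v_j=W_j(x^+-x^-)/2$ be the velocity of the $j$th mean, and put $V=h^{-\iota/2}$. Divide the components into three groups.

- Those with $|b_j|>V$ have total weight at most $Ce^{-V/2}$ on $|t|\le1/2$. Their contribution to $\mathcal I(P)$ is negligible.
- For those with $|b_j|,|v_j|\le V$, the total contribution to the inner integral has $l$th derivative at most $C_lV^l$. Integration by parts bounds their contribution to $\mathcal I(P)$ by $C_l(Vh^\iota)^l$, which is negligible.
- If $|b_j|\le V<|v_j|$, increase $t$ by $4/|v_j|$. This changes $\alpha_j$ by a bounded factor. It moves the mass of the $j$th normal density in $\{|y-y^i|\le1\}$ into $\{3\le|y-y^i|\le5\}$, where $F^*$ vanishes. So this group contributes at most $C\int_{-1}^1e(x(t))dt\le Ch^\iota M\eta$.

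Together these contradict $\mathcal I(P)\ge M\eta/4$.

Let $\omega_0=4^{k+1}h^{(1-\iota)k}$. Condition on $j_0$ and $x^-$, and use $\tilde\alpha\le1/\omega$. This gives
$$\Pr\{|x^+-x^-|\le2h^{1-\iota},\ \omega(x^+)>\omega_0\}\le(4h^{1-\iota})^k/\omega_0=1/4 .$$
So $\Pr\{\omega(x^+)\le\omega_0\}\ge1/2$, and $x^+$ is uniform. ∎

The last lemma follows the sign-counting method of Warren (1968). I use his theorem in the form given by Goldberg and Jerrum (1995): $n_0$ real polynomials of degree at most $\Delta$ in $V\le n_0$ variables take at most $(8e\Delta n_0/V)^V$ sign vectors in $\{-1,0,1\}^{n_0}$. Exponentials on a lattice are turned into polynomials as in Bartlett and Williamson (1996).

**Lemma A.8.** *Fix a smooth $\varphi\not\equiv0$, supported in $(0,1)^D$, with $\int\varphi(y,x)dy=0$ for all $x$. Let $f_0$ be continuous, let $\eta>0$, and let $n$ be large. There are signs $\xi_l$, $l\in\{0,\dots,n-1\}^D$, such that $f_\xi=f_0+\eta\sum_l\xi_l\varphi(nz-l)$ satisfies $\int_{[0,1]^D}|f_\xi-p|\,dz\ge c\eta$ for every $p\in\mathcal R_m$ with $m\le cn^D/\log n$.*

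*Proof.* Fix $v\in(0,1)^D$ and put $z_l=(l+v)/n$. The logarithm of each term of $Zp$ or of $Z$ at $z_l$ is a polynomial in $l$ of degree at most two. Take the exponentials of the coefficients of these polynomials as variables. Then $Z(p-f_0)$ at $z_l$ is a polynomial of degree at most $Cn^2$ in at most $Cm$ variables. So $((p-f_0)(z_l))_l$ has at most $e^{Cm\log n}$ sign vectors.

Draw the $\xi_l$ independently and uniformly. By Hoeffding's inequality, the signs of $\xi_l\varphi(v)$ agree strictly with a given vector in more than three quarters of the positions with probability at most $e^{-n^D/8}$. For small $c$, a union bound shows that, with probability at least $1/2$,
$$\inf_{p\in\mathcal R_m}n^{-D}\sum_l|f_\xi-p|(z_l)\ge\eta|\varphi(v)|/4 .$$
Take expectations and integrate over $v$. For some $\xi$, the integral of the left side is at least $\eta\|\varphi\|_1/8$. That integral is at most $\inf_p\int_{[0,1]^D}|f_\xi-p|\,dz$. ∎
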